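\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GG}{\mbox{PURE-GG}}
\newcommand{\CHG}{\mbox{PURE-CHG}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\mtw}{mtw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\polylog}{polylog}

\title{Pure Nash Equilibria with Few Actions:\\
Hard and Easy Graphical Games of Arbitrary In-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Safari characterized the recursively enumerable classes of bounded in-degree digraphs, and of bounded arity colored hypergraphs, on which the existence of a pure Nash equilibrium can be decided in polynomial time. Their hard games have action sets that may be far larger than the graph. We show that four actions suffice to make treewidth an obstacle on every digraph, and that three do not. If an $n$-vertex digraph has treewidth $t$ after iterated removal of sinks, then its games with $m\ge4$ actions encode 3-SAT on $t\log m/\polylog n$ clauses. For $m\ge5$ the loss is only $\polylog t$. In contrast, three-action games are solvable in polynomial time on a class of sinkless digraphs of linear treewidth. Assuming that 3-SAT on $s$ clauses needs circuits of size $2^{s^{\Omega(1)}}$, we characterize quasi-polynomial time for \emph{all} classes of digraphs and of colored hypergraphs, with no condition on in-degree, arity or enumerability. Under a nonuniform Exponential Time Hypothesis, the polynomial-time characterization for bounded in-degree holds already with $n^\varepsilon$ actions. With a fixed number $m\ge5$ of actions, its threshold moves to treewidth $\log n$, up to a factor $(\log\log n)^{O(1)}$.
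\end{abstract}

\section{Introduction}

Models of large multi-agent systems often have many agents, each with a handful of choices and a few other agents to react to. The graphical games of Kearns \emph{et al.}~\cite{KLS} describe such a system by a digraph and one payoff table per player. A basic computational task is to decide whether the game has a pure-strategy Nash equilibrium (PSNE).

Gottlob \emph{et al.}~\cite{GGS} proved this problem NP-complete, and it remains so with two actions per player~\cite{FHK}. Daskalakis and Papadimitriou~\cite{DP} gave a polynomial-time algorithm for logarithmic treewidth, provided that the degrees and action sets are bounded. Lampis and Lu~\cite{LL} recently revisited the dependence of the running time on several width measures.

Jiang and Safari~\cite{JS} asked which \emph{classes} of graphs make the problem easy. Let $\red(G)$ be what is left of $G$ after repeatedly deleting sinks. Building on Grohe~\cite{Grohe}, they proved that, unless $\mathrm{FPT}=\mathrm{W}[1]$, a recursively enumerable class of bounded in-degree is tractable exactly when $\red(G)$ has bounded treewidth. Their main theorem extends this to colored hypergraphical games, in which players may share a utility function.

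That theorem leaves two regimes open. It does not cover unbounded in-degree or arity. It also says nothing about games with few actions, because its reduction stores the hard instance in the action sets. We treat both regimes, with the following results.

\begin{enumerate}
\item With three actions, large treewidth does not imply hardness. We give a polynomial-time algorithm for a class of sinkless digraphs of in-degree two and linear treewidth (Theorem~\ref{thm:three}).
\item With $m\ge4$ actions, \emph{every} digraph whose reduced graph has treewidth $t$ can encode 3-SAT on $t\log m$ clauses, up to a polylogarithmic factor (Theorem~\ref{thm:sim}). For bounded in-degree, this matches the exponent of dynamic programming up to that factor. On undirected graphs two actions suffice.
\item We characterize the classes solvable in quasi-polynomial time, for both representations and with no hypothesis on the class (Theorems~\ref{thm:chg} and~\ref{thm:gg}).
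\item For bounded in-degree and at least five actions, we locate the boundary of polynomial time to within a factor $\polylog t$. With $n^\varepsilon$ actions it is exactly the boundary of Jiang and Safari (Corollary~\ref{cor:poly}).
\end{enumerate}

The lower bounds in the last two items assume circuit lower bounds for 3-SAT in place of $\mathrm{FPT}\ne\mathrm{W}[1]$. We do not determine the exact boundary of \emph{polynomial} time for unbounded in-degree; Section~\ref{sec:disc} explains the obstacle.

The closest earlier lower bounds concern constraint satisfaction. Marx~\cite{Marx10} proved an exponent of $\Omega(t/\log t)$ on every class of graphs, but for domains that are large compared with the graph. His results for unbounded arity~\cite{Marx11,Marx13} also use large domains. Chandrasekaran \emph{et al.}~\cite{CSH} treated inference with binary variables on arbitrary graphs, and we follow them in supplying an embedding as nonuniform advice. They embed a single grid minor, so their exponent is a small root of $t$. Polylogarithmic treewidth also appears as a threshold in the model-checking lower bounds of Kreutzer and Tazari~\cite{KT}.

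Games add a difficulty of their own. A player always has a best response, so she cannot reject a profile by herself. As in~\cite{JS}, she must send a failure signal to a directed cycle, whose players then play Matching Pennies. With few actions, this signal competes with the data for room. With three actions the competition can make the problem easy. With four, we show that a randomly chosen cycle can be kept out of the way at a logarithmic cost in treewidth. We then lay out a nearly linear-size circuit in the remaining graph, sending only one value along each edge.

\section{Preliminaries}

\subsection{Graphical and Colored Hypergraphical Games}

Digraphs have no loops, and logarithms are binary. We write $n$ for the number of players and $N$ for the input size.

In a \emph{graphical game} on a digraph $G$, each vertex $v$ is a player with a finite nonempty action set. Her utility is a full table indexed by the actions of $\mathcal N(v)$, the set consisting of $v$ and its in-neighbors. A PSNE is a profile in which everyone plays a best response. An undirected graph is a digraph with arcs in both directions. We specify games by giving nonempty best-response sets, with utility $1$ for a best response and $0$ otherwise. Action sets can be padded with actions that are never best responses.

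A \emph{colored hypergraph} has colored edges, which are tuples of vertices; edges of one color have one length. Let $\Sigma$ be the class of those in which no edge repeats a vertex and each vertex $v$ is the first entry of exactly one edge $e_v$. For $G\in\Sigma$, the digraph $\mathcal D(G)$ has an arc to $v$ from every other entry of $e_v$, and $r(G)$ is the maximum length of an edge. In a \emph{colored hypergraphical game} on $G$, all players have the same $m$ actions. There is one full utility table per color, and player $v$ applies the table of the color of $e_v$ to the actions on $e_v$.

The problems $\GG(\cC,-)$ and $\CHG(\cC,-)$ ask whether a game has a PSNE, given that its digraph or colored hypergraph belongs to $\cC$.

The reduced graph $\red(G)$ is obtained by deleting sinks until none is left. For $G\in\Sigma$ we delete sinks $v$ of $\mathcal D(G)$ together with $e_v$. A game has a PSNE if and only if its restriction to $\red(G)$ has one, since the deleted players can choose best responses in reverse order of deletion~\cite{JS}. A strong component is \emph{terminal} if no arc leaves it. In a sinkless digraph every terminal component contains a directed cycle.

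\subsection{Treewidth and Homomorphism}

The treewidth $\tw$ of a digraph is that of its underlying graph. For a hypergraph it is that of the graph in which every edge becomes a clique. Replacing each $v$ in each bag by $e_v$ gives
\begin{equation}\label{eq:primal}
\tw(G)<r(G)\,\bigl(\tw(\mathcal D(G))+1\bigr)\qquad(G\in\Sigma).
\end{equation}

A \emph{homomorphism} maps edges to edges of the same color. The \emph{modulo-treewidth} $\mtw(G)$ is the least treewidth of a colored hypergraph with homomorphisms to and from $G$. Every $G$ has a \emph{core} $K$. This is a sub-hypergraph whose endomorphisms are all automorphisms, and onto which $G$ maps by a homomorphism fixing $K$ pointwise.

\subsection{Complexity Assumptions}

Quasi-polynomial means $2^{(\log N)^{O(1)}}$. Let $\sigma(s)$ be the least size of a Boolean circuit deciding satisfiability of 3-CNF formulas with at most $s$ clauses. We use two hypotheses.
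\begin{description}
\item[(S)] For some $\delta>0$ and all large $s$, $\sigma(s)\ge2^{s^\delta}$.
\item[(E)] For some $\delta>0$ and all large $s$, $\sigma(s)\ge2^{\delta s}$.
\end{description}
The second is a nonuniform form of the Exponential Time Hypothesis, and implies the first.

\subsection{Results from Graph Theory}

For a vertex set $A$, let $\partial A$ be the set of edges with exactly one end in $A$. A \emph{separation} is a pair $(P,R)$ of sets covering the vertices, with no edge between $P\setminus R$ and $R\setminus P$. Its \emph{order} is $|P\cap R|$. A graph has \emph{expansion} $\gamma$ if $|\partial A|\ge\gamma|A|$ whenever $A$ contains at most half the vertices. \emph{Subcubic} means of maximum degree at most three. A graph with a subcubic minor $F$ contains a subdivision of $F$.

\begin{description}
\item[(G1)] \cite{CC15} A graph of treewidth $k$ contains a subdivision of a subcubic graph with $k^{O(1)}$ vertices and treewidth $\Omega(k/\polylog k)$.

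\item[(G2)] \cite{Reed} A graph of treewidth $k$ has a set $W$ of $\Omega(k)$ vertices with $|\partial A|\ge\min(|W\cap A|,|W\setminus A|)$ for all $A$. Moreover, $k+1$ is within a constant factor of the least $j$ such that every vertex set $U$ admits a separation of order at most $j$ with at most $2|U|/3$ vertices of $U$ strictly on either side.

\item[(G3)] There is a polynomial $\theta$ with the following property. Give the vertices of a graph nonnegative weights, and call a set \emph{light} if it has less than a third of the total weight. Suppose every separation of order less than $\theta(h)$ has a light side. Let $S$ be a set of $k\le h$ vertices that lies in the light side of no separation of order less than $k$. Then there is an $h\times h$ grid minor in which the first $k$ branch sets of the first column each contain a vertex of $S$.

This is the theorem of Marx, Seymour and Wollan~\cite[1.2 and 2.1]{MSW}, applied to the tangle of light sides. The bound is polynomial by \cite[Lemma 14.6]{KTW} and~\cite{CC16}.

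\item[(G4)] \cite{CGGHK} In a $\kappa$-connected graph on $\nu$ vertices, keep each vertex independently with probability $p$. If $\kappa p^2/\log\nu$ exceeds a suitable constant, the kept vertices induce a connected graph with probability $1-\nu^{-\Omega(1)}$.

\item[(G5)] \cite{KRV} Let $k$ be even. Suppose an adversary answers each bisection of a $k$-element set with a perfect matching across it. One can choose $O(\log^2k)$ bisections adaptively so that the union of the answers has expansion $\Omega(1)$.

\item[(G6)] \cite{CN} For an absolute constant $c$, a $k$-vertex graph of expansion $\gamma<1$ and maximum degree $d$ contains, as a minor, every graph with at most $(\gamma/d)^ck/(c\log k)$ vertices and edges in total.
\end{description}

\section{Main Result}

\subsection{Games with three actions}

One might expect sinks to be the only reason why large treewidth can be harmless. With three actions there is another. For a permutation $\pi$ of $[k]$, let $G_\pi$ consist of a directed cycle $c_1\to\dots\to c_{2k}\to c_1$ and sources $x_1,\dots,x_k$, with arcs $x_i\to c_i$ and $x_i\to c_{k+\pi(i)}$.

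\begin{theorem}\label{thm:three}
The digraphs $G_\pi$ have no sinks and in-degree at most two, and infinitely many have treewidth $\Omega(n)$. For games on these digraphs with at most three actions per player, the existence of a PSNE is decidable in polynomial time.
\end{theorem}

\begin{proof}
Contracting the arcs at each $x_i$ shows that any union of two Hamilton paths on $[k]$ is a minor of some $G_\pi$. A random 4-regular graph is, with high probability, both an expander~\cite{Bol} and a union of two Hamilton cycles~\cite{KW}. This gives the treewidth bound.

Identify each action set with $\mathbb F_3$. Let the variable $y_i$ specify a best action for $x_i$ and, for each of its two out-neighbors, a map sending the action of the cycle predecessor to a best response. Each $y_i$ has a domain of constant size. Let $A(y)$ be the composition of the maps of $c_1,\dots,c_k$, and $B(y)$ that of $c_{k+1},\dots,c_{2k}$. A PSNE exists if and only if $B(y)\circ A(y)$ has a fixed point for some $y$.

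Dynamic programming lists the possible values of $A(y)$, and separately those of $B(y)$. If one is a constant map, a PSNE exists. So assume that all have rank at least two.

The \emph{type} of a permutation is the permutation itself, and the type of a rank-two map is its kernel together with its image. There are two rank-two maps of each type; label them $\sgn=1$ and $\sgn=-1$. Label all other maps $1$.

For each pair of types there is an affine function over $\mathbb F_3$ of $(\sgn A,\sgn B)$ that vanishes exactly when $B\circ A$ has no fixed point. If one map is a permutation this is clear, since at most one sign varies. Otherwise $B\circ A$ has no fixed point exactly when it swaps the two points of the image of $B$. Either the types force it to be constant on those points, or it permutes them and changing either sign changes the permutation. In the latter case the condition is $\sgn A=\epsilon\sgn B$ for a fixed $\epsilon$. So there is no PSNE if and only if
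\begin{equation}\label{eq:identity}
\Phi_0(y)+\Phi_1(y)\sgn A(y)=\Phi_2(y)\sgn B(y)\quad\text{for all }y,
\end{equation}
where each $\Phi_j$ is a fixed function of the two types.

Call a function \emph{short} if it is an explicit sum of polynomially many products $\prod_ih_i(y_i)$ over $\mathbb F_3$. We claim that the indicator of each type is short. Write the $i$th factor of $A$ as $z\mapsto\alpha_iz+\beta_i$ if it is a permutation, and put $\alpha_i=\beta_i=0$ otherwise. For an interval of factors let $\alpha=\prod_i\alpha_i$ and $\beta=\sum_i\beta_i\prod_{j>i}\alpha_j$. For $a\ne0$, the short function
\[
\bigl(1-(\alpha-a)^2\bigr)\bigl(1-(\beta-b)^2\bigr)
\]
indicates that all these factors are permutations and compose to $z\mapsto az+b$.

If $A(y)$ has rank two, its kernel is determined by the first factor that is not a permutation and the composition of the factors before it. Its image is determined by the last such factor and the composition of those after it. Summing over the two positions, the values of their variables and the two compositions proves the claim. The same holds for $B$, so every $\Phi_j$ is short.

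A short function has a polynomial-width read-once oblivious arithmetic branching program in every variable order. The function $\sgn A$ has one of width $27$ in the order in which $A$ reads the variables, and likewise for $\sgn B$. Widths multiply under products. So each side of~\eqref{eq:identity} has such a program of polynomial width, in its own order. Replace every entry $h(y_i)$ by the polynomial $\sum_jh(j)z_i^j$, so that function values become coefficients. The equivalence of two such programs is decidable in deterministic polynomial time, even if their orders differ~\cite[Theorem 3.1]{GKST}.
\end{proof}

\subsection{Main Theorems}

One more action removes all such exceptions.

\begin{theorem}\label{thm:sim}
There are constants $c$ and $t_0$ with the following property. Let $G$ be a digraph with $n$ vertices and $t=\tw(\red(G))\ge t_0$. Put
\[
s=\begin{cases}
t\log m/\log^ct&\text{if $m\ge5$, or if $G$ is undirected and $m\ge2$},\\
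t/\log^cn&\text{otherwise, for $m=4$.}
\end{cases}
\]
Every 3-CNF formula with at most $s$ clauses can be mapped to a game on $G$ with $m$ actions per player that has a PSNE if and only if the formula is satisfiable. For given $G$ and $m$, the map is computed by a circuit of size polynomial in the size of the game.
\end{theorem}

This leads to two characterizations.

\begin{theorem}\label{thm:chg}
Assume \textup{(S)}. For every class $\cC\subseteq\Sigma$ the following are equivalent.
\begin{enumerate}
\item $\CHG(\cC,-)$ is solvable in quasi-polynomial time.
\item Its restriction to games with at most $5n+1$ actions has circuits of quasi-polynomial size.
\item For some constant $a$, every $G\in\cC$ satisfies $\mtw(\red(G))\le(r(G)+\log n)^a$.
\end{enumerate}
\end{theorem}

In a graphical game, a player with one action does not enlarge any table, so we must look at induced subgraphs. For $X\subseteq V(G)$ let $r_G(X)=\max_{v\in V(G)}|\mathcal N(v)\cap X|$.

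\begin{theorem}\label{thm:gg}
Assume \textup{(S)}. For every class $\cC$ of digraphs the following are equivalent.
\begin{enumerate}
\item $\GG(\cC,-)$ is solvable in quasi-polynomial time.
\item Its restriction to games with at most four actions per player has circuits of quasi-polynomial size.
\item For some constant $a$, every $G\in\cC$ and $X\subseteq V(G)$ satisfy $\tw(\red(G[X]))\le(r_G(X)+\log n)^a$.
\end{enumerate}
For classes of undirected graphs, four can be replaced by two.
\end{theorem}

By Theorem~\ref{thm:three}, four cannot be replaced by three in general. Hypothesis (S) cannot be weakened either. If it fails, then $\sigma(s)=2^{s^{o(1)}}$ along a sequence of values of $s$. For these values, pad an undirected grid of side $\Theta(\sqrt s)$ with $\sigma(s)$ isolated vertices. Four-action games on the grid are expressible by $s$ clauses, so the resulting class satisfies statement~2 and violates statement~3.

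For polynomial time we obtain the following.

\begin{corollary}\label{cor:poly}
Assume \textup{(E)}. Let $\cC$ be any class of digraphs of bounded in-degree, write $t=\tw(\red(G))$, and let $5\le m(n)=O(n)$. Consider games on $\cC$ with at most $m(n)$ actions per player.
\begin{enumerate}
\item If $t\log m=O(\log n)$ on $\cC$, the problem is solvable in polynomial time.
\item If it is solvable in polynomial time, then $t\log m=O(\log n\cdot\log^c(t+2))$ on $\cC$.
\end{enumerate}
In particular, for fixed $0<\varepsilon\le1$, games with at most $n^\varepsilon$ actions are tractable if and only if $t$ is bounded. Similarly, on a class in $\Sigma$ of bounded arity, games with at most $n^{1+\varepsilon}$ actions are tractable if and only if $\mtw(\red(G))$ is bounded.
\end{corollary}

For fixed $m\ge5$, then, no class of bounded in-degree improves on the logarithmic treewidth of~\cite{DP} by more than a factor $(\log\log n)^{O(1)}$, once sinks are removed.

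In both theorems $1\to2$ is immediate. We prove $3\to1$ in Section~\ref{sec:easy}, and $2\to3$ in Sections~\ref{sec:gg} and~\ref{sec:chg}.

\subsection{Proof of the Tractability Results}\label{sec:easy}

Consider a colored hypergraphical game with $m\ge2$ actions; the case $m=1$ is trivial. Then $N\ge\max(n,m,2^{r(G)})$. As in~\cite{JS}, let $H$ have the actions as vertices and the best-response tuples of each color as edges. The equilibria of the reduced game are the homomorphisms from $\red(G)$ to $H$. If $\mtw(\red(G))<k$, the $k$-consistency algorithm decides whether there is one in time $(nm)^{O(k)}N^{O(1)}$~\cite{DKV}. Statement~3 of Theorem~\ref{thm:chg} lets us take $k=(\log N)^{O(1)}$.

For a graphical game, let $X$ be the set of players with at least two actions, so that $N\ge2^{r_G(X)}$. Substitute the unique actions of the other players and pass to $\red(G[X])$, of treewidth $t$, say. By~\eqref{eq:primal}, the best-response constraints have treewidth less than $r_G(X)(t+1)$. Standard dynamic programming takes time $m^{O(r_G(X)(t+1))}N^{O(1)}$, where $m\le N$ is the largest number of actions. This proves $3\to1$ in Theorem~\ref{thm:gg}, and part~1 of Corollary~\ref{cor:poly}.

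\subsection{Hardness for graphical games}\label{sec:gg}

We build a programmable circuit, place it in the given digraph, and have the players check it.

A \emph{scheme} is a digraph in which each node has at most three incident arcs, at most two of them incoming. A \emph{program} of word length $\ell$ gives each node with one input an arbitrary map on $\{0,1\}^\ell$. It gives each node with two inputs, separately for each bit position, one of five gates: AND, OR, NAND, first input, second input. A \emph{copy node} has one input and computes the identity.

A \emph{run} assigns words to the nodes so that every node other than a source holds the word computed from its inputs. One node is the \emph{output}; it has a single outgoing arc, which leads to a copy node. A run \emph{accepts} if the output holds $1^\ell$.

The next lemma uses Bene\v s networks~\cite{Benes}, much as Curticapean \emph{et al.}~\cite{CDNW} do.

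\begin{lemma}\label{lem:universal}
For each power of two $w$ there is a scheme $F_w$ with $O(w\log w)$ nodes such that the following holds for every $\ell$. A 3-CNF formula with at most $w\ell/4$ clauses can be converted in polynomial time into a program for $F_w$ that has an accepting run if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Replace the occurrences of each variable by fresh variables tied together by a cycle of implications. There are now at most $w\ell$ variables and at most $w\ell$ clauses, and each variable occurs at most three times. Split the variables, and the clauses, into $w$ groups of size at most $\ell$.

Each variable group has a source feeding three one-input nodes, one for each occurrence. Each clause group has three one-input nodes, one for each literal position. Join the former nodes to the latter by a Bene\v s network on $4w$ wires, building each switch from two copy nodes and two selecting nodes. This network can be set in polynomial time to route any matching, independently in each bit position.

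The occurrences form a bipartite multigraph of maximum degree at most $\ell$ between the two ends of the network. Split it into $\ell$ matchings and route the $i$th in bit $i$. The one-input nodes move bits into position, negate them where needed, and supply constants for missing literals and clauses. Two OR nodes evaluate each clause group, and a chain of AND nodes leads to the output.
\end{proof}

Fix a \emph{crossover}: an acyclic planar circuit of NAND and copy nodes, each with at most three incident arcs, whose two outputs equal its two inputs. Its boundary order is first input, second input, first output, second output~\cite{McColl}. We let both inputs enter copy nodes.

An \emph{expansion} of a scheme is obtained by repeatedly subdividing an arc with a copy node, or passing two arcs through a crossover. Programs extend to expansions, and neither operation changes whether an accepting run exists. The next lemma is proved in Appendix~\ref{app:embed}.

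\begin{lemma}\label{lem:embed}
There are constants $c_1,\tau_0$ such that, for every graph of treewidth $\tau\ge\tau_0$ and every scheme $F$ with at most $\tau/\log^{c_1}\tau$ nodes, the graph contains the underlying graph of some expansion of $F$.
\end{lemma}

With four actions, a player on a Matching Pennies cycle has only two actions left for data. This will be enough if she has a single outgoing arc. The next lemma, proved in Appendix~\ref{app:cycle}, arranges that.

\begin{lemma}\label{lem:cycles}
A sinkless digraph with at most $n$ vertices and treewidth $t$ has a spanning subgraph $D$ of treewidth $\Omega(t/\polylog n)$ with the following property. There is a union $Z$ of disjoint directed cycles of $D$ such that every vertex can reach $Z$ in $D$, and every vertex of $Z$ has out-degree one in $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Players outside $\red(G)$ get constant utility. Choose $D$, $Z$ and $\ell$ as follows.
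\begin{itemize}
\item If $G$ is undirected, let $D=\red(G)$ and $\ell=\lfloor\log m\rfloor$.
\item Otherwise, if $m\ge5$, let $D=\red(G)$ and $\ell=\lfloor\log_3(m-2)\rfloor$. Let $Z$ consist of one directed cycle from each terminal component.
\item Otherwise $m=4$. Apply Lemma~\ref{lem:cycles} to $\red(G)$, and let $\ell=1$.
\end{itemize}
We may assume $s\ge1$, so $\tau=\tw(D)$ is large if $c$ and $t_0$ are. By Lemma~\ref{lem:embed}, the underlying graph of $D$ contains an expansion $F$ of $F_w$ with $w\ge\tau/\polylog\tau$. For large $c$ we have $s\le w\ell/4$. All these choices depend only on $G$ and $m$, and we hardwire them. Given a formula, Lemma~\ref{lem:universal} yields a program for $F$. It remains to build, in polynomial time, a game that has a PSNE exactly when this program has an accepting run.

\emph{Undirected graphs.} Actions are words. Sources of $F$, and players outside $F$, are indifferent among them. Every other node of $F$ responds with the word computed from its inputs, with one exception. If the word computed at the output is not $1^\ell$, the output responds with any word different from the action of the copy node that follows it. That node imitates the output, so the exception never arises in a PSNE. Hence the equilibria correspond to the accepting runs.

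\emph{Data actions.} In the directed case, fix an arc of $D$ for each edge of $F$. Its direction need not agree with the direction in $F$. View a run as an assignment of words to the edges of $F$, subject to one relation at each node; the relation at the output includes acceptance.

A \emph{box} at a node is a product of nonempty sets of words, one set for each incident edge. Each of the five gates is a union of at most three one-bit boxes. For example, NAND is $(0,*,1)\cup(*,0,1)\cup(1,1,0)$. So each relation is a union of at most $3^\ell$ boxes, and $2^\ell$ boxes suffice at nodes of degree at most two.

The \emph{data actions} of a node are its boxes. A player outside $F$ has one data action. The \emph{test} of a player $v$ requires, for every fixed arc $u\to v$, that the boxes of $u$ and $v$ allow a common word on that edge. An accepting run exists if and only if some profile of data actions passes all tests.

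For $m=4$ we modify this at each node $v\in Z$ of degree three in $F$. Since $v$ has out-degree one in $D$, two of its fixed arcs enter it. Call them $e_1,e_2$, and call the third $e_3$. Give $v$ only the two data actions $(*,*,x)$ with $x\in\{0,1\}$. Add to its test that its relation contains some $(x_1,x_2,x)$ with $x_i$ allowed by the box of the tail of $e_i$. An edge plays the role of $e_1$ or $e_2$ only at its head, so these witnesses never conflict. The equivalence above therefore still holds.

\emph{Failure actions.} Every player of $D$ has a failure action $\bot_0$, and players on $Z$ have a second one, $\bot_1$. For $m\ge5$ the total is at most $3^\ell+2\le m$. For $m=4$ it is at most $3+1$ off $Z$ and $2+2$ on $Z$.

If all in-neighbors of $v$ in $D$ play data actions and some data action passes the test of $v$, then her best responses are the passing actions. Otherwise her best response is a failure action. It is $\bot_0$, unless $v$ lies on $Z$ and her predecessor on the cycle plays some $\bot_i$. In that case it is $\bot_i$, except that one designated player on each cycle responds with $\bot_{1-i}$.

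A profile of data actions that passes all tests is a PSNE. Conversely, in a PSNE failure spreads along every arc of $D$. If anyone fails, so does an entire cycle of $Z$, which is impossible by parity. Thus every PSNE consists of data actions passing all tests.
\end{proof}

We can now prove $2\to3$ in Theorem~\ref{thm:gg}. Given $G\in\cC$ and $X$, let $t=\tw(\red(G[X]))$, which we may assume is at least $t_0$. Apply Theorem~\ref{thm:sim} to $G[X]$ with $m=4$, or with $m=2$ in the undirected case. Give every player outside $X$ one action. The resulting games on $G$ have size at most $4^{r_G(X)}n^{O(1)}$. Statement~2 gives
\[
\log\sigma\bigl(\lfloor t/\log^cn\rfloor\bigr)\le(r_G(X)+\log n)^{O(1)},
\]
and (S) then gives statement~3.

In part~2 of Corollary~\ref{cor:poly} the games have size $n^{O(1)}$. A polynomial-time algorithm gives $\sigma(\lfloor t\log m/\log^ct\rfloor)\le n^{O(1)}$, and the claim follows from (E). For $m=\lfloor n^\varepsilon\rfloor$ it forces $t$ to be bounded.

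\subsection{Hardness for colored hypergraphical games}\label{sec:chg}

Players of one color must now share a table. We use Grohe's core argument~\cite{Grohe} to let them name themselves, and a shortened form of the counting failure actions of~\cite{JS}.

\begin{lemma}\label{lem:color}
Let $G\in\Sigma$ have $n$ vertices, and let $K$ be a core of $\red(G)$. Then $K\in\Sigma$ and $\mathcal D(K)$ has no sink. Every graphical game $\Gamma$ on $\mathcal D(K)$ with $m$ actions per player can be converted into a colored hypergraphical game on $G$ with at most $nm+n+1$ actions that has a PSNE if and only if $\Gamma$ does. Given $K$, this takes time polynomial in the size of the result.
\end{lemma}

\begin{proof}
Let $h:\red(G)\to K$ fix $K$, and let $v\in V(K)$. The edge $h(e_v)$ begins with $v$, so it is $e_v$. Hence $K\in\Sigma$. Also, $v$ is a later entry of some edge $e_u$ of $\red(G)$, and therefore of the edge $h(e_u)$ of $K$. So $v$ is not a sink.

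The new game has data actions $V(K)\times[m]$ and failure actions $0,\dots,n$. Call $((v_0,a_0),\dots,(v_k,a_k))$ \emph{valid} for a color if $(v_0,\dots,v_k)$ is an edge of $K$ of that color and $a_0$ is a best response of $v_0$ to $a_1,\dots,a_k$ in $\Gamma$.

If no in-neighbor fails, a player's best responses are the data actions completing a valid tuple, or $0$ if there are none. Otherwise her best response is $j+1\bmod(n+1)$, where $j$ is the largest failure action of an in-neighbor. These rules depend only on the color.

In a PSNE of the reduced game nobody fails. To see this, let the \emph{parent} of a failing player be an in-neighbor with the largest failure action, if she has a failing in-neighbor. A cycle of parents would have length divisible by $n+1$, which is impossible. So each chain of parents ends within $n-1$ steps at a player playing $0$, and the count never wraps around. Failure actions therefore increase strictly along arcs. A player with the largest failure action would be a sink, and there are none.

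The equilibria of the reduced game are thus the profiles that are valid on every edge. A PSNE $a$ of $\Gamma$ gives one, namely $v\mapsto(h(v),a_{h(v)})$. Conversely, restrict such a profile to $K$. Its first coordinates form an endomorphism of $K$, hence an automorphism. Composing with the inverse gives a valid profile $v\mapsto(v,a_v)$ on $K$, and $a$ is a PSNE of $\Gamma$.
\end{proof}

Let $t=\tw(\mathcal D(K))$. By~\eqref{eq:primal}, $\mtw(\red(G))\le\tw(K)<r(G)(t+1)$. Combine Lemma~\ref{lem:color} with Theorem~\ref{thm:sim} for $m=4$. The resulting games have at most $5n+1$ actions and size $n^{O(r(G))}$. As before, statement~2 of Theorem~\ref{thm:chg} and (S) give $t\le(r(G)+\log n)^{O(1)}$, which proves statement~3.

For the last assertion of Corollary~\ref{cor:poly}, take $m=\lfloor n^\varepsilon/2\rfloor$ instead. The games have polynomial size, so a polynomial-time algorithm and (E) force $t$ to be bounded. The converse follows from Section~\ref{sec:easy}.

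\section{Discussion and Future Work}\label{sec:disc}

For quasi-polynomial time, the characterization now covers every class. For graphical games, both the number of actions and the hypothesis in it are best possible.

For polynomial time our bounds leave a polylogarithmic gap. Closing it for all classes would require finer information about constraint satisfaction. If all players have $m$ actions, adding one sink of in-degree $r$ raises the input size to at least $m^{r+1}$ without changing the answer. An exact classification would thus determine, up to a constant factor, the best exponent of $m$ on the remaining graph. That is the question raised by Marx~\cite{Marx10}.

Two further questions remain. Can $\log n$ be replaced by $\log t$ in the four-action case of Theorem~\ref{thm:sim}? And which parameter governs directed games with two or three actions? By Theorem~\ref{thm:three}, it is not the treewidth of the reduced graph.

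\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Benes} V.~Bene\v s. Permutation groups, complexes, and rearrangeable connecting networks. \emph{Bell Syst. Tech. J.}, 43, 1964.
\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.}, 9, 1988.
\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler, and F.~Kuhn. Tight bounds on vertex connectivity under sampling. \emph{ACM Trans. Algorithms}, 13(2), 2017.
\bibitem{CSH} V.~Chandrasekaran, N.~Srebro, and P.~Harsha. Complexity of inference in graphical models. In \emph{UAI}, 2008.
\bibitem{CC15} C.~Chekuri and J.~Chuzhoy. Degree-3 treewidth sparsifiers. In \emph{SODA}, 2015.
\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM}, 63(5), 2016.
\bibitem{CKS} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{STOC}, 2005.
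\bibitem{Chuzhoy} J.~Chuzhoy. Routing in undirected graphs with constant congestion. In \emph{STOC}, 2012.
\bibitem{CN} J.~Chuzhoy and R.~Nimavat. Large minors in expanders. arXiv:1901.09349, 2019.
\bibitem{CDNW} R.~Curticapean, S.~D\"oring, D.~Neuen, and J.~Wang. Can you link up with treewidth? arXiv:2410.02606, 2024.
\bibitem{DKV} V.~Dalmau, P.~Kolaitis, and M.~Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. In \emph{CP}, 2002.
\bibitem{DP} C.~Daskalakis and C.~Papadimitriou. Computing pure Nash equilibria in graphical games via Markov random fields. In \emph{EC}, 2006.
\bibitem{FHK} F.~Fischer, M.~Holzer, and S.~Katzenbeisser. The influence of neighbourhood and choice on the complexity of finding pure Nash equilibria. \emph{Inform. Process. Lett.}, 99, 2006.
\bibitem{GGS} G.~Gottlob, G.~Greco, and F.~Scarcello. Pure Nash equilibria: hard and easy games. \emph{J. Artif. Intell. Res.}, 24, 2005.
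\bibitem{Grohe} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM}, 54(1), 2007.
\bibitem{GKST} R.~Gurjar, A.~Korwar, N.~Saxena, and T.~Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. \emph{Comput. Complexity}, 26, 2017. arXiv:1411.7341.
\bibitem{JS} A.~X. Jiang and M.~Safari. Pure Nash equilibria: complete characterization of hard and easy graphical games. In \emph{AAMAS}, 2010. arXiv:1002.1363.
\bibitem{Karger} D.~Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 47(1), 2000.
\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. Quickly excluding a non-planar graph. arXiv:2010.12397, 2020.
\bibitem{KLS} M.~Kearns, M.~Littman, and S.~Singh. Graphical models for game theory. In \emph{UAI}, 2001.
\bibitem{KRV} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 56(4), 2009.
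\bibitem{KW} J.~H. Kim and N.~Wormald. Random matchings which induce Hamilton cycles, and Hamiltonian decompositions of random regular graphs. \emph{J. Combin. Theory B}, 81, 2001.
\bibitem{KT} S.~Kreutzer and S.~Tazari. Lower bounds for the complexity of monadic second-order logic. In \emph{LICS}, 2010.
\bibitem{LL} M.~Lampis and Y.~Lu. Pure Nash equilibria in graphical games of bounded width revisited. arXiv:2607.07627, 2026.
\bibitem{Marx10} D.~Marx. Can you beat treewidth? \emph{Theory Comput.}, 6, 2010.
\bibitem{Marx11} D.~Marx. Tractable structures for constraint satisfaction with truth tables. \emph{Theory Comput. Syst.}, 48, 2011.
\bibitem{Marx13} D.~Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM}, 60(6), 2013.
\bibitem{MSW} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory B}, 122, 2017. arXiv:1307.8138.
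\bibitem{McColl} W.~F. McColl. Planar crossovers. \emph{IEEE Trans. Comput.}, 30, 1981.
\bibitem{RZ} S.~Rao and S.~Zhou. Edge disjoint paths in moderately connected graphs. \emph{SIAM J. Comput.}, 39, 2010.
\bibitem{Reed} B.~Reed. Tree width and tangles: a new connectivity measure and some applications. In \emph{Surveys in Combinatorics}, 1997.
\end{thebibliography}
\end{small}

\appendix

\section{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

We cut the graph into small connected cells. Where the graph has room for crossovers, we declare the cells pairwise adjacent. The resulting graph is so highly connected that it contains $F$ without crossings. We then realize the added edges by crossovers.

Several ingredients come from the routing literature. The clustering potential follows Chuzhoy~\cite{Chuzhoy}, and the use of random classes with (G5) follows Rao and Zhou~\cite{RZ}. Cuts are counted through a spanning tree as in Karger~\cite{Karger}. We also use the grouping technique of Chekuri \emph{et al.}~\cite{CKS}, in the following form.

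\medskip\noindent\emph{Grouping.} A connected graph of maximum degree $\Delta$, with vertex weights at most $\omega$ and total weight at least $h$, can be partitioned into connected parts of weight between $h$ and $(\Delta+1)h+\omega$. Indeed, root a spanning tree, repeatedly cut off a minimal rooted subtree of weight at least $h$, and join what remains to the last part.

\medskip
Notation in this appendix is local. Put $L=\log\tau$, and assume $\tau$ is large. By (G1) we may work in a connected subcubic graph $H$ with $\nu=\tau^{O(1)}$ vertices and treewidth $\tau/L^{O(1)}$. By (G2) there is a set $W$ of $\tau/L^{O(1)}$ vertices with
\begin{equation}\label{eq:W}
|\partial A|\ge\min(|W\cap A|,|W\setminus A|)\qquad\text{for all }A\subseteq V(H).
\end{equation}
For a sufficiently large absolute constant $C$, set
\begin{gather*}
\rho=\lceil L^4\rceil,\quad q=2\rho+1,\quad\kappa=\lceil L^{10}\rceil,\quad\eta=\frac1{4\kappa},\\
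\alpha=\frac\eta L,\quad g=\lceil L^{16}\rceil,\quad b=\lceil L^C\rceil,\quad b_0=\frac b{2\kappa}.
\end{gather*}
Then $\alpha(1+\ln b)\le\eta$ and $|W|>2b$.

\subsection{Clusters}

Call a nonempty set $A$ \emph{admissible} if $|\partial A|\le b$ and $|W\cap A|\le b$. By~\eqref{eq:W}, it then satisfies $|W\cap A|\le|\partial A|$. Let $\varphi(x)=x(1+\alpha\ln x)$, with $\varphi(0)=0$. Choose a partition of $V(H)$ into admissible sets, called \emph{clusters}, that minimizes $\sum\varphi(|\partial A|)$. The edges of $\partial A$ are the \emph{ports} of a cluster $A$, and we count each at its end in $A$.

\emph{Splitting.} If a cluster is split into parts with $x_1\le x_2$ ports and $e$ edges between them, then
\begin{equation}\label{eq:split}
e\ge\alpha x_1/10.
\end{equation}
Otherwise, with $x=x_1+x_2$, we have $x_1+e\le0.55x$ and $x_2+e\le x$. Both parts are admissible, and
\[
\varphi(x_1+e)+\varphi(x_2+e)\le\varphi(x)+4e-\alpha x_1/2<\varphi(x),
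\]
contrary to minimality. Since $H$ is connected, \eqref{eq:split} also shows that clusters are connected.

\emph{Merging.} For a union $U$ of clusters, let $\vol(U)$ be their total number of ports. Let $Y$ be a further cluster or the empty set, and suppose $U\cup Y$ is admissible. If $e$ edges join distinct clusters of $U\cup Y$, then
\begin{equation}\label{eq:merge}
e\le\eta\vol(U)/2.
\end{equation}
Indeed, with $x=|\partial Y|$, minimality gives $\varphi(x+\vol(U)-2e)\ge\varphi(x)+\vol(U)$. On $\{0,\dots,b\}$ the function $\varphi$ increases by at most $1+\eta$ per step. So $(1+\eta)(\vol(U)-2e)\ge\vol(U)$, which gives~\eqref{eq:merge}.

\subsection{Cells and blocks}

A cluster is a \emph{hub} if it has at least $b_0$ ports, and \emph{thin} otherwise. By grouping, split each hub into connected \emph{hub cells} with between $g$ and $5g$ ports. A hub has more than $\kappa$ cells.

Now repeat the following step while possible. If $U$ is a connected union of thin clusters not yet absorbed, $\vol(U)\le b_0$, and at least $\eta\vol(U)$ edges join $U$ to one hub cell, absorb $U$ into that cell.

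The union $A$ of the clusters absorbed into one cell always has $\vol(A)\le10g/\eta$. By induction, after a step we have $\vol(A)\le10g/\eta+b_0\le b$, so $A$ is admissible. Summing over the steps and using~\eqref{eq:merge} gives $\eta\vol(A)\le5g+\eta\vol(A)/2$, as required.

The \emph{cells} are the final hub cells and the unabsorbed thin clusters. A \emph{block} is either the union of the cells of one hub, or a single thin cell. At most $g_1=15g/\eta$ edges join a hub cell to other blocks, and $4\kappa g_1<b_0$.

Let $\Lambda$ be the graph on the cells in which two cells are adjacent if they share a block or are joined by an edge of $H$. Fix $B=L^{O(1)}$ bounding the degrees of $\Lambda$ and, for each block, its numbers of cells, boundary edges and vertices of $W$.

\medskip\noindent\textbf{Claim.} \emph{$\Lambda$ is $\kappa$-connected.}

\medskip
The graph $\Lambda$ has at least $|W|/B>\kappa$ vertices. Suppose that deleting a set $X$ of fewer than $\kappa$ cells disconnects it. Each block meets at most one component. Choose a component such that the union $U$ of the blocks meeting it has $|U\cap W|\le|W|/2$, and put $d=|\partial U|\ge1$.

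Every edge of $\partial U$ joins two blocks and has an end in a cell of $X$. So $d\le\kappa b_0=b/2$, and $|U\cap W|\le d$ by~\eqref{eq:W}. Thus $U$ is admissible, and so is $U\cup Y$ for each thin cell $Y\in X$.

By~\eqref{eq:merge}, $\vol(U)\le d+\eta\vol(U)$, so $\vol(U)\le2d$. By~\eqref{eq:merge} again, each thin cell of $X$ meets at most $\eta d$ edges of $\partial U$. Hence $d\le\kappa\eta d+\kappa g_1$, and $\vol(U)\le4\kappa g_1<b_0$.

So $U$ contains no hub, and is a connected union of unabsorbed thin clusters. As it was not absorbed, it sends fewer than $\eta\vol(U)\le2\eta d$ edges to each hub cell. Therefore $d\le2\kappa\eta d=d/2$, a contradiction. This proves the claim.

\medskip
Let $W'$ contain one cell from each block that meets $W$, so $|W'|\ge|W|/B$. For every set $Y$ of cells,
\begin{equation}\label{eq:Lambda}
3B\,|\partial_\Lambda Y|\ge\min(|W'\cap Y|,|W'\setminus Y|).
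\end{equation}
To see this, put $j=|\partial_\Lambda Y|$, and let $Y^*$ be the union of the blocks all of whose cells lie in $Y$. At most $j$ blocks are split by $Y$, and at most $j$ blocks disjoint from $Y$ are adjacent to $Y^*$. So $|\partial Y^*|\le2Bj$. The set $Y^*$ contains at least $|W'\cap Y|-j$ vertices of $W$ and misses at least $|W'\setminus Y|$. Now apply~\eqref{eq:W}.

\subsection{Disjoint subgraphs that preserve cuts}

Color each cell independently and uniformly with one of the $q$ colors $0$, $(i,1)$, $(i,2)$, where $i\in[\rho]$. Let $S_i$ be the set of cells of color $(i,1)$, and $R_i$ the set of those of color $(i,1)$ or $(i,2)$. Let $W''$ be the set of cells of $W'$ of color $0$.

With probability $1-o(1)$ the following hold. Every $\Lambda[S_i]$ is connected, by (G4). Every cell has a neighbor in every $S_i$, since degrees are at least $\kappa$. Finally, $|W''|\ge|W'|/(2q)$.

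Using only $S_i$, choose a spanning tree of $\Lambda[S_i]$ and a map $a_i:V(\Lambda)\to S_i$ that fixes $S_i$ and sends every other cell to a neighbor. Put $M=\lceil200B^2q^2\ln\nu\rceil$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:sample}
M\,|\partial_{\Lambda[R_i]}Y|\ge|\partial_\Lambda(a_i^{-1}(Y))|\qquad\text{for all $i$ and all }Y\subseteq R_i.
\end{equation}

Condition on $S_i$, and fix $Y_0=Y\cap S_i$. This determines the right-hand side, which we call $d$. Let $j$ be the number of tree edges cut by $Y_0$. If $j=0$ then $d=0$, and if $d\le Mj$ the tree edges suffice.

Otherwise consider the $d$ walks $a_i(u),u,v,a_i(v)$, where $uv$ is an edge counted by $d$. A cell lies on at most $2B^2$ of them, so at least $d/(8B^2)$ are pairwise disjoint. These lie in $R_i$ independently, each with probability at least $q^{-2}$, and each one that does contains an edge of $\partial_{\Lambda[R_i]}Y$. By the Chernoff bound, at least $d/(16B^2q^2)\ge d/M$ lie in $R_i$, except with probability
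\[
\exp\bigl(-d/(64B^2q^2)\bigr)\le\nu^{-3j}.
\]
At most $2\nu^j$ sets $Y_0$ cut exactly $j$ tree edges. Summing over $j$ and $i$ proves~\eqref{eq:sample}. Fix a coloring with all these properties.

\subsection{Finding $F$ in $\Lambda$}

Let $Q_i$ be obtained from $\Lambda[R_i]$ by identifying cells of the same block. It is connected and has degree at most $B$. Place each $z\in W''$ at the block of $a_i(z)$; a block receives at most $2B^2$ of them. By grouping, partition $Q_i$ into connected parts, each receiving between $h=3B^2M$ and $L^{O(1)}$ members of $W''$.

Greedily choose $T\subseteq W''$ such that no part of any $Q_i$ receives two members of $T$. We may take $|T|$ even and at least $\tau/L^{O(1)}$.

For disjoint $T_1,T_2\subseteq T$ of the same size $k$, every $Q_i$ has at least $k/2$ disjoint paths between their positions. Otherwise Menger's theorem gives a separator $X$ with $|X|<k/2$. Let $Y$ consist of the cells of $R_i$ in the blocks reachable from the positions of $T_1$ in $Q_i-X$. More than $k/2$ of the parts that receive $T_1$ avoid $X$, and likewise for $T_2$. So $a_i^{-1}(Y)$ contains more than $hk/2$ cells of $W'$ and misses more than $hk/2$. By~\eqref{eq:Lambda} and~\eqref{eq:sample},
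\[
|\partial_{\Lambda[R_i]}Y|>\frac{hk}{6BM}=\frac{Bk}2.
\]
But each of these edges joins a block of $X$ to another block, so there are at most $B|X|<Bk/2$ of them.

Blocks are cliques of $\Lambda$. So these paths lift to disjoint paths of $\Lambda$ from $T_1$ to $T_2$, with interiors in $R_i$ and at most two cells of $R_i$ in any block. Repeating on the unmatched members with a fresh $i$ each time, we route a perfect matching across any bisection of $T$ using $O(L)$ values of $i$.

Answer the bisections of (G5) in this way. This uses $O(L^3)\le\rho$ values of $i$. We obtain in $\Lambda$ a subdivision of a multigraph on $T$ of degree $O(L^2)$ and expansion $\Omega(1)$, using at most $q$ cells of each block. Discarding parallel edges leaves expansion $\Omega(L^{-2})$. For large $c_1$, (G6) shows that this subgraph has $F$ as a minor. It therefore contains a subdivision $F'$ of $F$.

\subsection{Returning to $H$}

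For each edge of $F'$ between different blocks, fix an edge of $H$ joining its two cells. A thin cell of $F'$ is its own branch set. It remains to realize the part of $F'$ that lies in a hub block $A$.

Let the hub have $x\ge b_0$ ports, and weight each of its vertices by the number of ports there. Absorbed vertices get weight zero. A separation $(P,R)$ of $H[A]$ of order $j$ has at most $3j$ edges between $P\setminus R$ and $R$. By~\eqref{eq:split}, one of its sides has weight at most $30j/\alpha+3j\le33j/\alpha$.

Call the ends in $A$ of the fixed edges \emph{entries}; there are at most $3q$. Choose a separation $(P,R)$ of $H[A]$ of minimum order $k$, subject to $P$ containing all entries and having weight at most $x/2$. Then $k\le3q$, so $P$ has weight at most $99q/\alpha<g$. Put $S=P\cap R$.

We apply (G3) to $H[R]$ and $S$. A separation $(P',R')$ of $H[R]$ of order $j<\alpha x/1000$ extends to the separation $(P\cup P',R'\cup S)$ of $H[A]$, of order at most $j+k$. So one of $P',R'$ has weight at most $x/10$ and is light. If $j<k$ and a light side $P'$ contained $S$, then $(P\cup P',R')$ would contradict the minimality of $k$. For large $C$, therefore, $H[R]$ has a grid minor rooted at $S$ whose side is any prescribed constant multiple of $q$.

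Let $y$ be a cell of $F'$ in $A$. It has weight at least $g$, so it contains a vertex outside $P$. Root a spanning tree of $y$ there. For each fixed edge at $y$, follow the tree from its entry towards the root, stopping at the first vertex of $S$. These paths lie in $P$, and paths from different cells are disjoint.

A path that meets no other path extends its edge of $F'$ to a vertex of $S$, which we regard as subdividing that edge. If two or three paths of $y$ meet, they end at the same vertex of $S$. In that case their union becomes part of the branch set of $y$, and we place $y$ at that vertex. This happens at most once per cell, since $F'$ is subcubic.

What remains to be drawn is a subcubic digraph with $O(q)$ nodes. Some of them have degree at most one and prescribed distinct positions in $S$. Give each end of an arc its own row, with the rows of each node consecutive and joined in the first column. Give each arc its own column. Draw an arc along its first row, then its column, then its second row. Distinct arcs meet only at common nodes or in transversal crossings.

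Refine this drawing by a constant factor, and put the crossover or its mirror image at each crossing. With $O(q)$ further columns, join the roots to their rows by disjoint paths. The result fits in a grid of side $O(q)$, and hence in $H[R]$.

Doing this in every hub block exhibits an expansion of $F$ as a minor of $H$. The expansion is subcubic, so the original graph contains a subdivision of it, which is again an expansion of $F$. \qed

\section{Proof of Lemma~\ref{lem:cycles}}\label{app:cycle}

For a directed cycle $C$, call an arc an \emph{exit} if its tail is on $C$ but it is not an arc of $C$.

\medskip\noindent\textbf{Claim.} \emph{Let $K$ be a strongly connected digraph with between $2$ and $n$ vertices and out-degrees at most four. Then $K$ has a directed cycle $C$ with the following property. Whenever $(A,X,B)$ partitions $V(K)$ and every arc from $B$ to $A$ is an exit, at most $26|X|\log n$ vertices of $A$ have an exit into $B$.}

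\medskip
Let every vertex $v$ choose an out-neighbor $f(v)$ independently and uniformly. Let $C$ be any cycle of the map $f$. Suppose that $(A,X,B)$ violates the property, and put $j=|X|$.

First, $j\ge1$. Otherwise strong connectivity gives an arc from $B$ to $A$. It is an exit, so $C$ meets $B$. Since $C$ also meets $A$, some arc of $C$ goes from $B$ to $A$, contrary to assumption.

Consider the maximal subpaths of $C$ in $A$ and in $B$. If $C$ lies wholly in $A$, cut it open into one path. Otherwise each $A$-path is preceded by a vertex of $X$, and each $B$-path is followed by one. So there are at most $j$ paths of each kind. The \emph{record} of the violation consists of $X$ and the first and last vertices of these paths. For given $j$ there are at most $n^j(n^2+1)^{2j}\le n^{7j}$ records.

Fix a record. We bound the probability that it belongs to a violation by revealing $f$ gradually, and stopping as soon as the record is seen to be wrong.

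First follow $f$ along the listed $B$-paths, and let $Y$ be the set of their vertices. Let $U$ be the set of vertices from which the last vertex of some listed $A$-path can be reached in $K-X-Y$. This set is now determined, and $f$ has not been revealed outside $Y$.

If the record is correct, all $A$-paths lie in $U$. Moreover, $U$ misses $B$. Indeed, a path from $B$ to $A$ that avoids $X$ uses an exit with its tail in $B$, and that tail lies in $Y$. So more than $26j\log n$ vertices on the $A$-paths have an out-neighbor outside $U$. Leaving out the last vertex of each path, more than $25j\log n$ of them nevertheless choose $f(v)\in U$.

Now reveal $f$ along the $A$-paths. At each new vertex with an out-neighbor outside $U$, the conditional probability of staying in $U$ is at most $3/4$. The record thus belongs to a violation with probability at most $(3/4)^{25j\log n}\le n^{-10j}$. Since $\sum_{j\ge1}n^{7j}n^{-10j}<1$, some $f$ has no violation. This proves the claim.

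\medskip
By (G1), the given digraph contains a subcubic subgraph of treewidth $\Omega(t/\polylog n)$. Let $D_1$ be the spanning subgraph consisting of one arc for each edge of that subgraph and one outgoing arc at every vertex. Its out-degrees lie between one and four.

Apply the claim to each terminal component of $D_1$. Let $Z$ be the union of the cycles, and obtain $D$ from $D_1$ by deleting their exits. Vertices of $Z$ have out-degree one in $D$. Every vertex still reaches $Z$, because a shortest path to $Z$ uses no exit.

Finally, take a separation of $D$ with separator $X$ and strict sides $A$ and $B$. Every arc of $D_1$ between $A$ and $B$ is an exit, and lies inside a terminal component. Apply the claim in each component, in both directions. These arcs have at most $52|X|\log n$ tails in total, and adding those to $X$ gives a separation of $D_1$. By (G2), $\tw(D_1)=O((\tw(D)+1)\log n)$, which proves the lemma. \qed

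\end{document}
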